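\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\M}{\mathscr{M}}
\newcommand{\Nc}{\mathscr{N}^c}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Symp}{\mathbf{Symp}}
\newcommand{\ul}{\underline}
\newcommand{\tom}{\tilde{\omega}}
\DeclareMathOperator{\ind}{ind}

\title[HSI: naturality without Cerf theory]{Symplectic Instanton Homology: naturality without Cerf theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Cazassus's theorem that symplectic instanton homology, twisted by any $SO(3)$-bundle, is natural. By drilling tunnels, we compare all the decompositions in a sequence of Cerf moves with a single Heegaard splitting. The proof uses neither families of Morse functions nor strip shrinking.
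\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manolescu and Woodward \cite{MW} defined the symplectic instanton homology of a closed oriented $3$-manifold as a Lagrangian Floer homology in the extended moduli space of a Heegaard surface. Cazassus \cite{surgery} extended the definition to nontrivial $SO(3)$-bundles and to arbitrary Cerf decompositions. Each Cerf move induces an isomorphism between the resulting groups.

\vspace{.3cm}
\paragraph{\underline{Naturality}}
To obtain a group on which diffeomorphisms and cobordisms can act, one must know that two sequences of moves with the same endpoints induce the same isomorphism. This is the main theorem of \cite{nat}, of which we give a new proof.

\begin{theo}[{\cite[Theorem 1.1]{nat}}]\label{th:main}
Let $Y$ be a closed connected oriented $3$-manifold, $z\in Y$, and $P$ an $SO(3)$-bundle over $Y$. Let $\ul L$ and $\ul L'$ be the generalized Lagrangian correspondences given by two Cerf decompositions of the blow-up $W$ of $Y$ at $z$. All sequences of Cerf moves from the first decomposition to the second induce the same isomorphism $HF(\ul L)\to HF(\ul L')$. Thus $HSI(Y,P,z;\mathbb Z_2)$ is a natural invariant of $(Y,P,z)$.
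\end{theo}

\begin{remark}
As in \cite{nat}, coefficients are in $\mathbb Z_2$. We take from the literature the construction of the groups and of the isomorphisms in this statement, together with standard transversality, compactness and gluing theorems. These inputs are listed in section~\ref{ssec:setup}. From \cite{nat} we use only definitions.
\end{remark}

The original proof follows the strategy of Juh\'asz, Thurston and Zemke \cite{JTZ}; see also \cite{Horton,GM} for related theories. It shows, using the two-parameter Cerf theory of Gay and Kirby \cite{GK}, that a space of functions with connected fibers is simply connected. It then examines the loops around five strata of codimension two. The commutation relations needed there are obtained by strip shrinking, which involves figure eight bubbles and Bottman's removal of singularity theorem \cite{Bottman}. Recently Wuebben \cite{Wuebben} obtained naturality for a different theory, symplectic framed Floer homology, from a comparison with gauge theory. His argument avoids Cerf theory on the symplectic side, but does not treat the isomorphisms in Theorem~\ref{th:main}.

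\vspace{.3cm}
\paragraph{\underline{Tunnels}}
Two sequences of moves involve only finitely many surfaces. We assign to each of them, $a$, a surface $a^*$ above it, bounding a neighborhood of a system of tunnels, in such a way that $a\mapsto a^*$ preserves the order of the surfaces. Replacing the surfaces of a decomposition by their stars, from the top down, turns every decomposition into a refinement of one fixed Heegaard splitting. A single diagram, \eqref{eq:ladder} below, shows that this process is compatible with all the moves.

Comparing two Heegaard splittings through tunnels for the union of their spines is a known way to prove the Reidemeister--Singer theorem \cite{Lei}, and our process is a form of amalgamation \cite{Schultens}. The diagram is the usual homotopy between two comparable maps of ordered sets \cite[1.3]{Quillen}. The new point is to make these choices for all the surfaces at once, so that they give naturality. The commutation relation we need was formulated in \cite[Lemma 2.12]{nat}. We prove it by letting two vertices of a quilt collide. Related uses of quilts with several such vertices appear in Fukaya's work on associativity \cite{Fukaya}.

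Section~\ref{ssec:setup} recalls the framework. Section~\ref{ssec:valleys} reduces all Cerf moves to one operation, the deletion of a surface, and section~\ref{ssec:commute} shows that deletions commute. Theorem~\ref{th:main} is proved in section~\ref{ssec:tunnels}.

\section{Naturality}

\subsection{Floer field theory and geometric composition}\label{ssec:setup}

The sphere $\partial W$ is the union of two discs $D_0$, $D_1$ and a vertical annulus $S^1\times[0,1]$. The bundle $P$ pulls back to $W$, and a point of the fiber $P_z$ trivializes it over $\partial W$.

\begin{defi}
A \emph{level surface} is $D_0$, $D_1$, or a compact connected properly embedded surface in $W$ that separates $D_0$ from $D_1$ and has a circle $S^1\times\{t\}$ as its boundary. We write $a<b$ if $b$ is disjoint from $a$ and lies above it, that is, on the side of $D_1$. This is a partial order. The cobordism between $a$ and $b$ is denoted by $[a,b]$.
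\end{defi}

Let $a$ be a level surface of genus $g$. Its image in $Y$ is null-homologous, so $w_2(P)$ vanishes on it and the trivialization of $P$ over $\partial a$ extends to $a$. Such an extension identifies the relevant part of the extended moduli space with
\begin{equation}\label{eq:M}
\M(a)=\{(\rho,\theta)\in \mathrm{Hom}(\pi_1a,G)\times\mathfrak g \ :\ \rho(\partial a)=e^{\theta},\ |\theta|\le\pi\sqrt2\},
\end{equation}
where $G=SU(2)$. We recall its properties from \cite[sections 3 and 4]{MW}. It is a point if $g=0$. Otherwise it is a transversely cut out manifold of dimension $6g$, with boundary $\{e^\theta=-1\}$. Near the boundary, $SO(3)$ acts freely on $\rho$ by conjugation. The symplectic cut of $\M(a)$, for the circle of rotations about $\theta$, is a closed manifold $\Nc(a)$. It is the union of $\{\rho(\partial a)\neq-1\}\subset G^{2g}$ and a submanifold $R$ of codimension two. It is simply connected, since $\{\rho(\partial a)=-1\}$ has codimension three in $G^{2g}$.

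The manifold $\Nc(a)$ is an object of the category $\Symp$ of \cite[section 2.2]{surgery}. In particular, it carries a closed $2$-form $\tom$ with $[\tom]=\frac14c_1$, and an almost complex structure $\tilde J$ that preserves $TR$ and is $\tom$-compatible outside $R$. \emph{Area} always means $\tom$-area. Along $R$, the kernel of $\tom$ is tangent to the \emph{null spheres}
\[
\{[h\rho h^{-1},\theta] : h\in SO(3)\}\cong SO(3)/U(1).
\]
These are holomorphic and have intersection number $-2$ with $R$ \cite[Lemma 4.11]{MW}.

\begin{defi}[\cite{MW,surgery,nat}]\label{def:adm}
A $\tom$-Lagrangian correspondence $L_{01}\subset M_0^-\times M_1$ is an \emph{elementary morphism} of $\Symp$ if:
\begin{itemize}
\item it is simply connected, and spin outside $R_0\times R_1$;
\item it meets $R_0\times M_1$ and $M_0\times R_1$ transversely, in the same set;
\item every nonconstant holomorphic disc of zero area with boundary on it has negative even intersection number with $(R_0,R_1)$.
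\end{itemize}
The composition $L_{02}=L_{01}\circ L_{12}$ is \emph{embedded$^+$} if the fiber product $L_{01}\times_{M_1}L_{12}$ is transverse, it embeds in $M_0\times M_2$ as an elementary morphism, and the last condition also holds for quilted cylinders with seams $L_{01}$, $L_{12}$, $L_{02}$.
\end{defi}

A cobordism $[a,b]$ defines a correspondence $L[a,b]\subset\Nc(a)^-\times\Nc(b)$, the closure of the set of pairs of flat connections with $|\theta|<\pi\sqrt2$ that extend over $[a,b]$. A string of such correspondences from $D_0$ to $D_1$, if they are elementary morphisms, has a quilted Floer homology, defined by counting strips disjoint from the hypersurfaces $R$ \cite[Theorem 6.5]{MW}. The groups for different auxiliary data are identified by continuation maps. We use data with zero Hamiltonian and with $J=\tilde J$ near the seams.

Following Lekili and Lipyanskiy \cite{LL}, seams may meet at \emph{vertices}. A vertex is a puncture with a cylindrical end. This end folds to a strip with two Lagrangian boundary conditions, which are required to intersect cleanly along a manifold $C$. A holomorphic quilt of finite energy converges exponentially there to an unconstrained point of $C$. Its linearized operator acts on sections that converge, at a fixed small exponential rate, to a vector tangent to $C$.

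For an embedded$^+$ composition, the strip in which the seams $L_{01}$ and $L_{12}$ merge into $L_{02}$ at a vertex defines the \emph{$Y$-map}
\[
\Phi\colon HF(\dots,L_{01},L_{12},\dots)\longrightarrow HF(\dots,L_{02},\dots).
\]
The reflected strip defines a map $\Psi$ in the other direction.

\begin{theo}[{\cite{LL}, \cite[Theorem 6.7]{MW}; see \cite[section 2.2]{surgery}}]\label{th:Y}
The map $\Phi$ is an isomorphism.
\end{theo}

We also use the following standard facts. The first two are the analytic framework of Theorem~\ref{th:Y}; see \cite{WW}, \cite[section 2]{LL} and \cite[sections 2 and 6]{MW}.
\begin{enumerate}
\item[(Q1)] A composition of maps $\Phi$ and $\Psi$ is computed by counting index zero quilts disjoint from $R$ on the concatenated strip, or on any deformation of it, for generic perturbations. Generically the moduli spaces on a quilted strip are regular, including at quilts that meet $R$. Moreover, quilts of index zero meet $R$ only transversely and in the interior of the patches, the other possibilities having positive codimension.
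\item[(Q2)] On a quilted strip, $\ind(u)-8\,\mathrm{Area}(u)$ depends only on the limits of $u$ at the two ends. Gromov compactness holds for holomorphic quilts of bounded area disjoint from $R$. At a vertex, or along a stretched neck with clean seam conditions, the limit may contain a chain of holomorphic cylinders.
\item[(Q3)] (Morse--Bott gluing: \cite{Schm}, \cite[section 7.1]{FOOO}, applied to the folded neck.) Let $S_T$ be obtained by joining quilted surfaces $S$ and $B$ by a neck of length $T$, with clean intersection $C$. Let $u$ and $v$ be quilts on $S$ and $B$ with the same limit in $C$. Their pregluing has index $\ind u+\ind v-\dim C$. Suppose that this index is zero, that $u$ and $v$ are holomorphic and regular, and that the two evaluation maps to $C$ are transverse at $(u,v)$. Then for large $T$ exactly one holomorphic quilt on $S_T$ is Gromov-close to $(u,v)$, and it is regular.
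\end{enumerate}

\subsection{Cerf moves as deletions}\label{ssec:valleys}

\begin{defi}
A cobordism $[a,b]$ is \emph{ascending} if it is obtained from a collar of $a$ by attaching only $1$-handles, and \emph{descending} if it is obtained by attaching only $2$-handles. Products are both. It is a \emph{valley} if there is a level surface $m$ with $[a,m]$ descending and $[m,b]$ ascending.
\end{defi}

Ascending and descending cobordisms are valleys, and so is a valley followed by an ascending cobordism. The next lemma extends to valleys the verifications made in \cite{MW,surgery} for elementary cobordisms. The argument with null spheres is that of Manolescu and Woodward.

\begin{lemma}\label{lem:valley}
If $[a,b]$ is a valley, then $L[a,b]$ is an elementary morphism. If $[a,b]$, $[b,c]$ and $[a,c]$ are valleys, then $L[a,b]\circ L[b,c]=L[a,c]$, and this composition is embedded$^+$.
\end{lemma}

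\begin{proof}
A valley $[a,b]$ is a thickening of $m$ with, say, $k$ one-handles attached below and $l$ above. The trivialization of $P$ on the vertical boundary therefore extends over it, and we can define $\M[a,b]$ as in \eqref{eq:M}. Since $\pi_1[a,b]$ is the free product of $\pi_1m$ with a free group of rank $k+l$,
\[
\M[a,b]=G^k\times\M(m)\times G^l .
\]
In suitable bases of the fundamental groups, $G^k\times\M(m)$ is the submanifold of $\M(a)$ on which $k$ generators, the meridians of the handles, are sent to $1$. The same holds for $\M(m)\times G^l\subset\M(b)$. All these maps are equivariant and preserve $\theta$, so they pass to the cuts. Hence $L[a,b]$ is the fiber product over $\Nc(m)$ of a $G^k$-bundle embedded in $\Nc(a)$ and a $G^l$-bundle embedded in $\Nc(b)$.

It is therefore an embedded simply connected submanifold of half the dimension. It is isotropic by Stokes' theorem on $[a,b]$. It meets both hypersurfaces transversely along the preimage of $R\subset\Nc(m)$. The rest of it is open in a power of $G$, hence spin.

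For the composition, trivialize $P$ over $[a,c]$. Van Kampen's theorem gives
\[
\M[a,c]=\M[a,b]\times_{\M(b)}\M[b,c].
\]
Applied to homomorphisms into the Lie group $TG$, it gives the same identity for tangent spaces. The circle actions are free, so both identities pass to the cuts. The fiber product is then transverse, because
\[
\dim L[a,b]+\dim L[b,c]-\dim\Nc(b)=\dim L[a,c],
\]
and its projection is the embedding of $L[a,c]$.

Finally, view a disc or cylinder of zero area as a quilted sphere with two or three patches. Each patch is constant or lies in a null sphere. If one patch is nonconstant, all the patches meet $R$, so all lie in null spheres. By the description above, each seam condition restricts to the graph of an equivariant diffeomorphism between two null spheres. This diffeomorphism identifies the normal bundles of the hypersurfaces, both of degree $-2$, so it preserves orientations. In the case of three seams, the third diffeomorphism is the composite of the other two. The patches thus assemble into a map of degree $d>0$ to one null sphere, and the intersection number is $-2d$.
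\end{proof}

\begin{defi}
A \emph{decomposition} is a chain $\ul a=(D_0=a_0<\dots<a_n=D_1)$ in which every $[a_{i-1},a_i]$ is a valley. We set
\[
HF(\ul a)=HF(L[a_0,a_1],\dots,L[a_{n-1},a_n]).
\]
A \emph{deletion} $\ul a\to\ul a'$ is a pair of decompositions in which $\ul a'$ is $\ul a$ with one surface removed. By Lemma~\ref{lem:valley} and Theorem~\ref{th:Y}, it induces an isomorphism $\Phi\colon HF(\ul a)\to HF(\ul a')$.
\end{defi}

A \emph{Cerf decomposition} is a decomposition whose pieces have at most one handle each. The Cerf moves, with the isomorphisms attached to them in \cite[section 2.2]{nat}, are the following.
\begin{itemize}
\item The cancellation of a cylinder, or the death of a pair of handles, is a deletion. It induces $\Phi$, and the opposite move induces $\Psi$.
\item A critical point switch replaces $(a,b,c)$ by $(a,b',c)$. Here $[a,c]$ is a valley: either the two handles have the same index, or the $2$-handle comes first in one of the two orders. The move is thus a pair of deletions $(a,b,c)\to(a,c)\leftarrow(a,b',c)$, and it induces $\Phi$ followed by $\Psi$.
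\item An isotopy through decompositions is extended to $W$ and lifted to $P$, respecting the parametrizations and trivializations of the boundary circles. It acts by transporting the moduli spaces and the auxiliary data.
\end{itemize}

\begin{lemma}\label{lem:isotopy}
The isomorphism induced by an isotopy is a composition of maps $\Phi^{\pm1}$ induced by deletions.
\end{lemma}

\begin{proof}
By compactness it suffices to treat an isotopy $\ul a^t$ for $t$ near $0$. Let $\ul e$ be obtained by pushing the interior surfaces of $\ul a^0$ slightly upwards. For small $t$, deleting one surface at a time gives
\[
\ul a^t\leftarrow\cdots\leftarrow\ul a^t\cup\ul e\to\cdots\to\ul e,
\]
hence an isomorphism $Z_t\colon HF(\ul a^t)\to HF(\ul e)$. The ambient isotopy and its lift can be taken to be the identity near $\ul e$. They carry the quilts defining $Z_0$ to those defining $Z_t$, and act trivially on $HF(\ul e)$. The transport from $\ul a^0$ to $\ul a^t$ is therefore $Z_t^{-1}Z_0$.
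\end{proof}

\subsection{Commutativity of the \texorpdfstring{$Y$}{Y}-maps}\label{ssec:commute}

\begin{lemma}\label{lem:square}
(A) If two surfaces can be deleted from a decomposition in either order, the two compositions of $Y$-maps agree.

(B) For every deletion, $\Phi\circ\Psi=Id$. Hence $\Psi=\Phi^{-1}$.
\end{lemma}

\begin{proof}
If the two surfaces in (A) are not consecutive, the two vertices have no seam in common. They can slide past each other, and (Q1) applies.

There remain two cases. In each, the concatenated strip has two vertices, and we draw a circle enclosing both.
\begin{itemize}
\item In (A), the seams $L_{01}$ and $L_{12}$ merge into $L_{02}$, which merges with $L_{23}$ into $L_{03}$. The circle crosses $L_{01}$, $L_{12}$, $L_{23}$, $L_{03}$. The other order is symmetric.
\item In (B), the seam $L_{02}$ splits into $L_{01}$ and $L_{12}$, which merge again. The circle crosses $L_{02}$ twice.
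\end{itemize}
By Lemma~\ref{lem:valley}, the seam conditions on the circle are clean, with $C\cong L_{03}$ in (A) and $C\cong L_{02}$ in (B). Cut along the circle and complete both sides by cylindrical ends. Call the inside $B$ and the outside $S$, and let $S_T$ be as in (Q3).

In (A), $S$ is a strip with one four-valent vertex, \emph{the same for both orders}. We give it generic data, unperturbed near the vertex. In (B), it is the strip defining the differential, with a removable puncture. We give it translation-invariant data, so that its index zero solutions are stationary and their count is the identity. On $B$ we use $\tilde J$. On $S_T$ we use the glued data, with a generic perturbation that tends to zero as fast as we wish when $T\to\infty$. By (Q1), both assertions follow once we show that, for large $T$, the index zero counts on $S_T$ and on $S$ agree.

\vspace{.2cm}
\paragraph{\underline{Constant quilts on $B$ are regular}}
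The constant quilts on $B$ are the points $x=(x_i)$ of $C$. Take $x$ outside $R$, and let $\Lambda_{ij}$ be the tangent space of $L_{ij}$ there. The linearized operator is $\bar\partial$, acting on tuples $\xi=(\xi_i)$ of maps from the patches to $T_{x_i}M_i$ that satisfy $(\xi_i,\xi_j)\in\Lambda_{ij}$ on the seams and converge at the three punctures. An element of the kernel has zero area by Stokes' theorem, so it is constant. The kernel is thus $T_xC$.

An element of the cokernel is a tuple $\eta$ of $(0,1)$-forms, of small exponential growth, with
\[
\sum_i\int\tom_i(\eta_i\wedge d\xi_i)=0\qquad\text{for all }\xi .
\]
Indeed, this sum is the $L^2$ product of $\eta$ and $\bar\partial\xi$, up to a constant factor. Taking $\xi$ with compact support shows that $\eta$ is smooth and closed, and that $(\eta_i(\tau),\eta_j(\tau))\in\Lambda_{ij}$ for $\tau$ tangent to a seam. On a cylindrical end with coordinates $(s,t)$, the tuple $\eta(\partial_s)$ is then antiholomorphic and satisfies the seam conditions. By separation of variables, it converges exponentially to a constant $\zeta$. Taking $\xi$ supported on this end and equal to $\zeta$ near infinity gives $\sum_i\int\tom_i(\zeta_i,\tilde J\zeta_i)\,dt=0$, so $\zeta=0$.

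The patches are simply connected, so $\eta_i=d\sigma_i$, where $\sigma_i$ converges exponentially at the punctures. Along each seam, $(\sigma_i,\sigma_j)$ is constant modulo $\Lambda_{ij}$. Some puncture touches all the patches: the outer one in (A), and either vertex in (B). Normalize the $\sigma_i$ to vanish there. Then $\sigma$ satisfies the seam conditions on all the seams ending at this puncture. Just one seam remains. It is labelled $L_{02}$, and it ends at a vertex where the conditions $\Lambda_{01}$ and $\Lambda_{12}$ already hold. Since $\Lambda_{01}\circ\Lambda_{12}=\Lambda_{02}$, the last seam condition holds too. So $\eta=\bar\partial\sigma$ lies in the image of the operator. Being orthogonal to this image, it vanishes.

The constant quilts outside $R$ are therefore regular, of index $\dim C$, and their evaluation map to $C$ is the inclusion. In particular, pregluing a quilt on $S$ with a constant changes neither its index nor its area. Thus $\ind-8\,\mathrm{Area}$ takes the same values on $S$ and on $S_T$.

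\vspace{.2cm}
\paragraph{\underline{Nothing else appears in the limit}}
Let $u_n$ be index zero holomorphic quilts on $S_{T_n}$, disjoint from $R$, with $T_n\to\infty$. By (Q2), a subsequence converges to a quilt $u$ on $S$, nonconstant Floer trajectories $w_k$, and further components: spheres, discs, cylinders in the neck, and a quilt on $B$. Let $\alpha\ge0$ be the total area of these further components. Then
\[
0=\ind u+\sum_k\ind w_k+8\alpha .
\]
By regularity, $\ind u\ge0$ and $\ind w_k\ge1$. Hence $\ind u=0$, there is no $w_k$, and $\alpha=0$. Each further component is thus constant or contained in $R$.

By (Q1), $u$ avoids $R$ on its seams and at its vertex. Everything attached there is therefore constant, including the quilt on $B$. At an interior point we argue as in \cite[section 2.3]{MW}. The local intersection number of $u$ with $R$ is $0$ or $1$, and each nonconstant sphere bubbling off at that point contributes at most $-2$. The total is zero, since the $u_n$ avoid $R$. So there is no such sphere, and $u$ avoids $R$.

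Every limit thus consists of an index zero quilt on $S$ disjoint from $R$ and a constant on $B$. Conversely, by (Q3), exactly one holomorphic quilt on $S_T$ is close to each such pair, and it avoids $R$. The two counts agree.
\end{proof}

\subsection{Naturality via tunnels}\label{ssec:tunnels}

Fix a finite set $\Pcal$ of level surfaces containing $D_0$ and $D_1$. Its members may intersect each other in any way. We set $D_1^*=D_1$.

\begin{lemma}\label{lem:tunnels}
One can assign a level surface $a^*$ to each $a\in\Pcal\setminus\{D_1\}$ so that:
\begin{enumerate}
\item $a<a^*$, and $[a,a^*]$ is ascending;
\item if $a<b$ in $\Pcal$, then $a^*<b^*$, and $[a^*,b^*]$ is descending.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{tangle} we mean a finite set $T$ of disjoint properly embedded arcs in $W$ with endpoints in the interior of $D_1$. Let $N(T)$ be a thin regular neighborhood of $D_1\cup T$, and let $\Sigma(T)$ be the level surface bounding it. Say that $T$ \emph{fills} $a$ if it lies above $a$ and $[a,\Sigma(T)]$ is ascending.

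Every tangle $T$ above $a$ is contained in one that fills $a$. Indeed, the connected cobordism $[a,\Sigma(T)]$ has a handle decomposition consisting of $1$-handles followed by $2$-handles \cite[Theorems 4.8 and 8.1]{Milnor}. Seen from above, the $2$-handles are $1$-handles attached to $N(T)$. Slide their feet off the tubes around $T$, extend their cores to $D_1$, and add these arcs to $T$. A small isotopy of the new arcs preserves the filling property, so they can also be made disjoint from any given finite set of arcs.

List the members of $\Pcal\setminus\{D_1\}$ so that $b$ precedes $a$ whenever $a<b$. In this order, choose a tangle $T_a$ that fills $a$ and contains $\bigcup_{b>a}T_b$, with its new arcs disjoint from all the arcs chosen earlier. The union of the $T_a$ is a tangle. Fix a collar of $D_1$ and disjoint tubular neighborhoods of its arcs. Choose small numbers $\epsilon_a>0$, strictly increasing along the list, and let $a^*=\Sigma(T_a)$ be formed with a collar and tubes of size $\epsilon_a$.

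Property (1) holds by construction. If $a<b$, then $N(T_a)$ is obtained by thickening $N(T_b)$ (or $D_1$, if $b=D_1$) and attaching a $1$-handle along each remaining arc of $T_a$. This is (2).
\end{proof}

In particular, $\ul h=(D_0,D_0^*,D_1)$ is a decomposition, namely a Heegaard splitting.

\begin{prop}\label{prop:cone}
There are isomorphisms $\kappa_{\ul a}\colon HF(\ul a)\to HF(\ul h)$, one for each decomposition $\ul a$ with surfaces in $\Pcal$, such that $\kappa_{\ul a'}\circ\Phi=\kappa_{\ul a}$ for every deletion $\ul a\to\ul a'$.
\end{prop}

\begin{proof}
For $\ul a=(a_0,\dots,a_n)$, put
\begin{align*}
E_i&=(a_0,\dots,a_{i-1},a_i,a_i^*,\dots,a_n^*), & 0\le i\le n,\\
F_i&=(a_0,\dots,a_{i-1},a_i^*,\dots,a_n^*), & 1\le i\le n.
\end{align*}
The surface $a_n=a_n^*$ is counted once, so that $E_n=F_n=\ul a$. These chains are decompositions by Lemma~\ref{lem:tunnels}; for $F_i$, note that $[a_{i-1},a_i^*]$ is a valley followed by an ascending cobordism. Define $\kappa_{\ul a}$ by composing the $Y$-maps and their inverses along
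\begin{equation}\label{eq:zigzag}
\ul a=E_n\to F_n\leftarrow E_{n-1}\to\cdots\to F_1\leftarrow E_0\to\cdots\to\ul h .
\end{equation}
The first arrow is the identity. The last arrows delete $a_1^*,\dots,a_{n-1}^*$. By Lemma~\ref{lem:tunnels}(2) this can be done in any order, and by Lemma~\ref{lem:square}(A) the order does not matter.

Now let $\ul a'$ be obtained by deleting $b=a_j$, and write $a=a_{j-1}$ and $c=a_{j+1}$. Deleting $b$ from each term between $E_n$ and $E_{j+1}$ gives the corresponding term of \eqref{eq:zigzag} for $\ul a'$. So does deleting $b^*$ from each term between $E_{j-1}$ and $E_0$. These deletions commute with the arrows of \eqref{eq:zigzag}, by Lemma~\ref{lem:square}(A). Between $E_{j+1}$ and $E_{j-1}$, the two sequences are the rows of the following diagram, where we omit the surfaces below $a$ and above $c^*$:
\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix@C=10pt{
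(a,b,c,c^*)\ar[r]\ar[d] & (a,b,c^*)\ar[dr] & (a,b,b^*,c^*)\ar[l]\ar[r] & (a,b^*,c^*)\ar[dl] & (a,a^*,b^*,c^*)\ar[l]\ar[d]\\
(a,c,c^*)\ar[rr] & & (a,c^*) & & (a,a^*,c^*)\ar[ll]
}}
\end{equation}
Each of the three quadrilaterals deletes two surfaces in the two possible orders, so it commutes by Lemma~\ref{lem:square}(A). (If $c=D_1$, the left one commutes trivially.) Finally, in going from $E_0$ to $\ul h$ we may delete $b^*$ first. Hence $\kappa_{\ul a'}\circ\Phi=\kappa_{\ul a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Consider two sequences of Cerf moves from $\ul a$ to $\ul a'$. By section~\ref{ssec:valleys} and Lemma~\ref{lem:square}(B), each induces a composition of finitely many maps $\Phi^{\pm1}$ associated with deletions. Let $\Pcal$ be the set of all the surfaces that occur in them. By Proposition~\ref{prop:cone}, both compositions are equal to $\kappa_{\ul a'}^{-1}\circ\kappa_{\ul a}$.
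\end{proof}

\begin{remark}
The proof applies to all sequences of deletions and their inverses, whether or not they come from Cerf moves. Moreover, \eqref{eq:zigzag} joins any two decompositions by such a sequence. The invariance of $HSI(Y,P,z)$ is thus obtained together with its naturality, without appeal to the theorems of Cerf or of Reidemeister and Singer.
\end{remark}

\end{document}
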